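\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cN{{\mathcal N}}
\def\cB{{\mathcal B}}
\def\cK{{\mathcal K}}
\def\GX{\mathcal{G}\!X}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\def\NU{{\mathrm N}^1}

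\title[Non-equalized $\C^*$-actions and Mori dream spaces]
{Small modifications and Mori dream spaces\\ for non-equalized $\C^*$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the blowup of a normal $\Q$-factorial projective variety along the sink and the source of a $\C^*$-action, with no assumption on the Picard number or on the isotropy groups. When the blowup is weighted by the action, it is a Mori dream space exactly when the variety is, and we determine all its small $\Q$-factorial modifications.

For a smooth variety, the weighted blowup is the ordinary one if the action is equalized at the sink and the source. We show that without this condition the ordinary blowup need not be a Mori dream space, even for a Fano manifold of Picard number one whose only normal weights at the sink are $1$ and $2$. The examples are moduli spaces of Kronecker modules. One of them ceases to be a Mori dream space after blowing up a single point.
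\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A $\C^*$-action on a polarized projective variety $(X,L)$ has finitely many geometric GIT quotients $\GX(0,1),\dots,\GX(r-1,r)$. The birational maps between such quotients are basic examples of flips \cite{Th}. They lie behind both the notion of Mori dream space (MDS) \cite{HK} and the proof of weak factorization \cite{Wl}.

Occhetta, Romano, Sol\'a Conde and Wi\'sniewski showed that these quotients also control the birational geometry of a blowup of $X$. Assume that $X$ is smooth of Picard number one, that the action is \emph{equalized} (it has no nontrivial finite isotropy groups), and that its sink $Y_0$ and source $Y_r$ are not points. By \cite[Theorem~1.1]{ORSW1}, consecutive quotients then differ by flips, and the blowup of $X$ along $Y_0\cup Y_r$ is an MDS. Its small $\Q$-factorial modifications (SQMs) are indexed by pairs of geometric quotients, which occur as their sinks and sources.

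Several parts of this picture have since been extended. The modifications, now called \emph{prunings}, were constructed for normal varieties in \cite{BRSU}, and used in \cite{BOS} to realize birational maps by $\C^*$-actions on Mori dream spaces. For smooth equalized bordisms of any Picard number, \cite[Section~3]{ORSW2} describes the slice of the movable cone spanned by $L$ and the two exceptional divisors. For non-equalized actions, a weighted blowup along the sink and the source was introduced in \cite{BR}.

The purpose of this paper is to decide which hypotheses of \cite[Theorem~1.1]{ORSW1} are needed. For the weighted blowup $X^\flat$, smoothness, equalization and the condition on the Picard number can all be dropped. In the following statement the pruning $X(i,j)$, $0\le i<j\le r$, compactifies an open set $U(i,j)\subset X$ by two divisors, and $X^\flat=X(0,r)$. A pruning is \emph{admissible} if $U(0,r)\setminus U(i,j)$ has codimension at least two. The definitions are in Sections \ref{ssec:actions} and \ref{ssec:prun}.

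\begin{theorem}\label{thm:main}
Let $X$ be a normal $\Q$-factorial complex projective variety with a faithful $\C^*$-action. Then:
\begin{enumerate}
\item $X^\flat$ is $\Q$-factorial, and it is an MDS if and only if $X$ is.
\item If $X$ is an MDS, the SQMs of $X^\flat$ are exactly the admissible prunings of the pairs $(X',L')$, where $X'$ is an SQM of $X$ and $L'$ is ample on $X'$. Two of them coincide if and only if the natural birational map identifies their open sets $U(i,j)$.
\item If $X$ has Picard number one, then $X^\flat$ is an MDS. If moreover $Y_0,Y_r$ are not points, the maps $\GX(i-1,i)\dashrightarrow\GX(i,i+1)$ are flips, and $X^\flat$ has exactly $r(r+1)/2$ SQMs. These are the varieties $X(i,j)$, and $X(i,j)$ is the only one with sink $\GX(i,i+1)$ and source $\GX(j-1,j)$.
\item If $X$ is smooth and the action is equalized at $Y_0$ and $Y_r$, then $X^\flat$ is the ordinary blowup of $X$ along $Y_0\cup Y_r$.
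\end{enumerate}
\end{theorem}

Here flip means $D$-flip for some divisor $D$. Modifications and quotients are always considered together with their natural birational identifications.

Theorem \ref{thm:main} leaves one question open: is the \emph{ordinary} blowup an MDS for every action on a smooth variety of Picard number one? Our main result is that it is not. The statement fails as soon as a second weight is allowed at the sink.

\begin{theorem}\label{thm:counter}
There exist Fano manifolds $X$ of Picard number one with a $\C^*$-action such that neither the blowup along $Y_0$ nor the blowup along $Y_0\cup Y_r$ is an MDS. One may require either of the following:
\begin{enumerate}
\item $Y_0$ and $Y_r$ have positive dimension, the action is equalized at $Y_r$, and the weights on the normal bundle of $Y_0$ are, up to sign, $1$ and $2$;
\item $Y_0$ and $Y_r$ are points.
\end{enumerate}
\end{theorem}

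In particular, the blowup of a Fano manifold of Picard number one at one point need not be an MDS. Our examples have dimensions $5837$ and $9720$; we do not know the smallest possible dimension.

The proof of Theorem \ref{thm:main} is elementary. It describes prunings as algebraic cuts in the sense of \cite{EG}. Once this is done, the assertion on finite generation in (1) also follows from a theorem of Hausen and S\"u\ss\ \cite[Theorem~1.1]{HS}; we include a direct argument.

For Theorem \ref{thm:counter} we use moduli spaces of Kronecker modules, whose torus actions were studied in \cite{We,BF}. Invariant theory turns the order of vanishing along the smooth variety $Y_0$ into the order along a singular degeneracy locus. We exhibit a point through which nine branches of this locus pass. There finite generation is obstructed by a non-torsion line bundle on a plane cubic. This last device is Zariski's \cite{Za}, and the use of nef divisors to study symbolic Rees algebras goes back to Cutkosky \cite{Cu}.

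\medskip
\noindent{\bf Outline:} Section \ref{sec:prelim} fixes the notation and lists some operations that preserve finite generation of Rees algebras. Theorem \ref{thm:main} is proved in Section \ref{sec:small}. Section \ref{sec:obstruction} contains the obstruction to finite generation, and Section \ref{sec:examples} applies it to prove Theorem \ref{thm:counter}.

\section{Preliminaries}\label{sec:prelim}

Varieties are complex and irreducible. We write $\P(V)$ for the space of lines in a vector space $V$, and $\Gr(k,V)$ for the Grassmannian of $k$-dimensional subspaces.

\subsection{$\C^*$-actions and their GIT quotients}\label{ssec:actions}

We refer to \cite[Section~2]{ORSW1} and \cite[Section~2]{BRSU} for this material. Let $X$ be a normal projective variety with a faithful $\C^*$-action. The \emph{sink} and the \emph{source} are the fixed components containing $\lim_{t\to\infty}tx$ and $\lim_{t\to0}tx$, respectively, for general $x$. If $X$ is smooth, the action is \emph{equalized at} a fixed component if all the weights on its normal bundle are $\pm1$.

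\subsubsection*{Weights}
A rational function $f$ has weight $k$ if $f(tx)=t^{-k}f(x)$. For a linearized line bundle $D$ and a fixed point $y$, let $\mu_D(y)$ be the weight of a semi-invariant local generator of $D$ at $y$. We always take the linearization for which $\mu_D$ vanishes on the sink, and denote the weight spaces of sections by $\HH^0(X,D)_k$.

For $L$ ample, the values $0=a_0<\dots<a_r=\delta$ of $\mu_L$ are the \emph{critical values}. The fixed points of weight $0$ form the sink $Y_0$, and those of weight $\delta$ form the source $Y_r$. A nonzero element of $\HH^0(X,mL)_k$, $m>0$, is said to have \emph{slope} $k/m$. The slopes of the semi-invariant sections not vanishing at $x\in X$ are the rational points of the interval
$$I(x):=\big[\mu_L(\lim_{t\to\infty}tx),\ \mu_L(\lim_{t\to0}tx)\big].$$

\subsubsection*{Quotients}
For $\tau\in[0,\delta]\cap\Q$ and $0\le i<j\le r$ we have open sets
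$$X^{\rm ss}(\tau):=\{x\mid\tau\in I(x)\},\qquad U(i,j):=\{x\mid I(x)\cap(a_i,a_j)\neq\emptyset\}.$$
Thus $U(0,r)=X\setminus(Y_0\cup Y_r)$, and $U(i,i+1)=X^{\rm ss}(\tau)$ for $\tau\in(a_i,a_{i+1})$. The set $U(i,i+1)$ has a projective geometric quotient $\GX(i,i+1)$, and $X^{\rm ss}(a_i)$ has a projective good quotient $\GX(i,i)$. The natural maps from $\GX(i,i+1)$ to $\GX(i,i)$ and to $\GX(i+1,i+1)$ are surjective. Hence every fixed point of weight $a_i$ or $a_{i+1}$ lies in the closure of an orbit of $U(i,i+1)$, and so
\begin{equation}\label{eq:chamber}
U(i,i+1)\subset X^{\rm ss}(\tau)\iff \tau\in[a_i,a_{i+1}].
\end{equation}

\subsection{Mori dream spaces}\label{ssec:MDS}

Let $X$ be normal, $\Q$-factorial and projective. It is an MDS if and only if $\Pic(X)_\Q=\NU(X)_\Q$ and the ring $\Cox(X):=\bigoplus_D\HH^0(X,D)$ is finitely generated \cite[Proposition~2.9]{HK}. Here $D$ runs over the lattice generated by divisors whose classes form a basis of $\Pic(X)_\Q$; the choice of these divisors does not affect finite generation. An MDS has finitely many SQMs, and their nef cones cover its movable cone.

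\subsection{Rees algebras}\label{ssec:rees}

Let $\Omega$ be a smooth affine variety and $Z\subset\Omega$ a closed subvariety. For $f\in\cO(\Omega)$, let $\ord_Zf$ be the multiplicity of $f$ at a general point of $Z$. Multiplicities are preserved by smooth pullback. If $f$ is semi-invariant under a connected group $G$, then $\ord_Zf=\ord_{\overline{G\cdot Z}}f$.

We say that a valuation $v$ is \emph{finitely generated on} an algebra $R$ if
$$\Rees(R,v):=\bigoplus_{k\in\Z}\{f\in R\mid v(f)\ge k\}$$
is a finitely generated $\C$-algebra. For a representation $V$ of a reductive group, $V^\circ\subset V$ denotes the open set of points with closed orbit and trivial stabilizer. The following facts are standard; (iii) is a form of the transfer principle of invariant theory.

\begin{lemma}\label{lem:rees}
Let $\Gamma$ be a connected reductive group acting on $\Omega$ and preserving $Z$, and let $V$ be a representation of $\Gamma$.
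\begin{itemize}
\item[(i)] If $\ord_Z$ is finitely generated on a $\Gamma$-stable subalgebra $R\subset\cO(\Omega)$, then it is finitely generated on $R^\Gamma$. In particular, if $\Omega=\Omega'\times\C^n$ and $\Gamma=\C^*$ acts by homotheties on $\C^n$, the order along the closure of the image of $Z$ in $\Omega'$ is finitely generated on $R\cap\cO(\Omega')$.
\item[(ii)] If two homogeneous valuations on a multigraded algebra differ, on homogeneous elements, by a linear function of the degree, then their Rees algebras are isomorphic.
\item[(iii)] If $\ord_Z$ is finitely generated on $\cO(\Omega)$, then $\ord_{Z\times V}$ is finitely generated on $\cO(\Omega\times V)^\Gamma$. The converse holds if $V^\circ\neq\emptyset$.
\item[(iv)] If $\Omega=V$ and $\ord_Z$ is finitely generated on $\cO(V)^\Gamma$, then it is finitely generated on $\cO(\Omega')$ for every affine open set $\Omega'\subset V^\circ$ meeting $Z$.
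\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Hilbert's finiteness theorem, and (ii) is a change of grading.

In (iii), put $\mathcal R:=\Rees(\cO(\Omega),\ord_Z)$. The second Rees algebra is $(\mathcal R\otimes\cO(V))^\Gamma$, which gives the first implication. Restriction to an orbit in $V^\circ$ maps this algebra onto $(\mathcal R\otimes\cO(\Gamma))^\Gamma\simeq\mathcal R$, which gives the converse.

In (iv), Luna's slice theorem shows that $V^\circ$ is a principal $\Gamma$-bundle over a smooth open subset of $V/\!\!/\Gamma$. On that subset, the symbolic powers of the ideal of the image of $Z$ form a sheaf of algebras of finite type. Symbolic powers commute with smooth pullback, so the same holds for $Z$ on $V^\circ$.
\end{proof}

\section{Small modifications of the weighted blowup}\label{sec:small}

In this section $X$ is as in Theorem \ref{thm:main}, and $L$ is an ample line bundle on $X$.

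\subsection{Prunings}\label{ssec:prun}

\begin{definition}[cf. \cite{BRSU}]
Let $0\le i<j\le r$, and choose rational numbers $\tau_-<\tau_+$ with $\tau_-\in(a_i,a_{i+1})$ and $\tau_+\in(a_{j-1},a_j)$. Let $R(\tau_-,\tau_+)\subset\bigoplus_m\HH^0(X,mL)$ be the subalgebra spanned by the constants and the sections with slope in $[\tau_-,\tau_+]$. It is finitely generated, by Gordan's lemma. We set
$$X(i,j):=\Proj R(\tau_-,\tau_+),\qquad X^\flat:=X(0,r).$$
\end{definition}

\begin{lemma}\label{lem:prun}
The variety $X(i,j)$ is normal and $\Q$-factorial. It is the disjoint union of $U(i,j)$ and two prime divisors, its sink $E_-\simeq\GX(i,i+1)$ and its source $E_+\simeq\GX(j-1,j)$. It depends only on the $\C^*$-variety $U(i,j)$. A rational function $f\ne0$ of weight $k$ satisfies
\begin{equation}\label{eq:val}
\ord_{E_-}f=k,\qquad\ord_{E_+}f=-k.
\end{equation}
\end{lemma}

\begin{proof}
We cover $X(i,j)$ by the affine sets $D_+(f)$, with $f$ a semi-invariant section, and write $X_f:=\{f\ne0\}\subset X$. Multiplying both terms of a fraction $g/f^n$ by a high power of $f$ brings the slope of the numerator arbitrarily close to that of $f$, while keeping it on the same side. Therefore the coordinate ring of $D_+(f)$ is
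$$\cO(X_f),\qquad\cO(X_f)_{\ge0},\qquad\text{or}\qquad\cO(X_f)_{\le0},$$
according as the slope of $f$ lies in $(\tau_-,\tau_+)$, equals $\tau_-$, or equals $\tau_+$.

The charts of the first kind glue to $U(i,j)$. If $s$ is a variable of weight $-1$, then $\cO(X_f)_{\ge0}=\cO(X_f)[s]^{\C^*}$. So the charts of the second kind glue to the geometric quotient $(U(i,i+1)\times\C)/\C^*$, which is the union of $U(i,i+1)$ and $E_-:=\{s=0\}$. A function $f$ of weight $k$ pulls back to $fs^k$. Since the action on $\{s=0\}$ is generically free, $\ord_{E_-}f=k$. The charts of the third kind are treated symmetrically.

The product $U(i,i+1)\times\C$ is normal and $\Q$-factorial. Both properties pass to its geometric quotient, because the stabilizers are finite and so a power of every linearized line bundle descends. The same argument shows that $\GX(i,i+1)$ is $\Q$-factorial.

Finally, $U(i,i+1)$ is the set of points of $U(i,j)$ that have no limit in $U(i,j)$ for $t\to\infty$, and similarly for $U(j-1,j)$ and $t\to0$. Hence all the charts are determined by $U(i,j)$.
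\end{proof}

Every rational function is a ratio of sums of semi-invariant ones. Thus \eqref{eq:val} determines the valuations $\ord_{E_\pm}$, and they depend only on the action on $\C(X)$.

\begin{lemma}\label{lem:beta}
The identity of $U(0,r)$ extends to a morphism $\beta:X^\flat\to X$ with $\beta(E_-)=Y_0$ and $\beta(E_+)=Y_r$. If $X$ is smooth, $\beta$ is the blowup along $Y_0\cup Y_r$ weighted by the action. In particular Theorem \ref{thm:main}\,(4) holds.
\end{lemma}

\begin{proof}
The neighborhood $X^{\rm ss}(0)=Y_0\sqcup U(0,1)$ of $Y_0$ is covered by affine sets $X_g$ with $g$ of slope $0$. The functions on $X_g$ have nonnegative weights, so they extend across the corresponding open subset of $E_-$. Those of positive weight cut out $Y_0$ and vanish on $E_-$. The same holds at the source, and this defines $\beta$, which is surjective by properness.

If $X$ is smooth, then $X^{\rm ss}(0)$ is, locally over $Y_0$, the product of $Y_0$ and a representation $\C^\nu$ \cite{BB}. The map $\beta$ replaces $\C^\nu$ by $((\C^\nu\setminus0)\times\C)/\C^*$. This is the weighted blowup of the origin, and it is the ordinary blowup when the action is equalized at $Y_0$.
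\end{proof}

\subsection{The Cox ring and the small modifications of $X^\flat$}

Let $D$ be a Cartier divisor on $X$ and $0\ne f\in\HH^0(X,D)_k$. Dividing by local generators of $D$ and using \eqref{eq:val}, we get
\begin{equation}\label{eq:ordsec}
\ord_{E_-}\beta^*f=k,\qquad\ord_{E_+}\beta^*f=\mu_D(Y_r)-k.
\end{equation}
In particular, $R(\tau_-,\tau_+)$ is the section ring of the $\Q$-divisor
$$L(\tau_-,\tau_+):=\beta^*L-\tau_-E_--(\delta-\tau_+)E_+.$$

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1)]
Let $\mathcal E\subset\{E_-,E_+\}$ be the set of $\beta$-exceptional divisors. Both varieties are $\Q$-factorial, so $\Pic(X^\flat)_\Q$ and $\NU(X^\flat)_\Q$ are obtained from the corresponding spaces for $X$ by adding the summand $\bigoplus_{E\in\mathcal E}\Q E$.

For $f$ as above, let $f^\flat\in\Cox(X^\flat)$ be obtained from $\beta^*f$ by removing its zeros along the divisors in $\mathcal E$. The orders \eqref{eq:ordsec} are linear in $(D,k)$, so $f\mapsto f^\flat$ extends to a ring homomorphism. Every nonzero weight space of a graded piece of $\Cox(X^\flat)$ is the product of one space $(\HH^0(X,D)_k)^\flat$ and one monomial in the canonical sections $s_E$, $E\in\mathcal E$, and both are uniquely determined. Hence $\Cox(X^\flat)$ is the polynomial ring $\Cox(X)[s_E:E\in\mathcal E]$, and the statement follows.
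\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(2)]
An SQM $X'$ of $X$ is the $\Proj$ of the section ring of a line bundle on $X$, so it inherits the action. Viewed as valuations, the prime divisors of $X^\flat$ are those of $X$ together with $E_\pm$. Therefore $(X')^\flat$ is an SQM of $X^\flat$. By Lemma \ref{lem:prun}, a pruning of $(X',L')$ is an SQM of $(X')^\flat$ exactly when it is admissible. The same lemma gives the criterion for two prunings to coincide.

Now let $\widetilde X$ be any SQM of $X^\flat$. Its ample cone is open in $\NU(X^\flat)$. The linear map $\beta_*$ is surjective and preserves movability. So for a general ample $\Q$-divisor $D$ on $\widetilde X$, the class $\beta_*D$ is ample on some SQM $X'$ of $X$. Replacing $X$ by $X'$ and $D$ by a multiple, we may write
$$D=\beta^*L-c_-E_--c_+E_+,$$
with $L$ an ample line bundle, and with $c_\pm=0$ if $E_\pm\notin\mathcal E$. Since $D$ is movable, $c_\pm\ge0$.

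After increasing $c_\pm$ slightly, $D$ is still ample on $\widetilde X$, the $c_\pm$ are positive, and the numbers $\tau_-:=c_-$ and $\tau_+:=\delta-c_+$ are distinct and not critical. Multiples of $D$ have sections, so $\tau_-<\tau_+$ by \eqref{eq:ordsec}. Thus $D=L(\tau_-,\tau_+)$, and $\widetilde X=\Proj R(\tau_-,\tau_+)$ is a pruning.
\end{proof}

\subsection{The case of Picard number one}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(3)]
The Albanese morphism of $X$ contracts the closures of the orbits, so it is constant. Hence $\Pic^0(X)=0$, and $\Cox(X)$ is the section ring of an ample divisor. Thus $X$ is an MDS whose only SQM is itself, and $X^\flat$ is an MDS by (1).

Assume that $Y_0,Y_r$ are not points. The complement of $U(i,j)$ is the union of the closed sets
$$\cB_i^+:=\{x\mid I(x)\subset[0,a_i]\},\qquad\cB_j^-:=\{x\mid I(x)\subset[a_j,\delta]\}.$$
They are disjoint from $Y_r$ and from $Y_0$, respectively. Every prime divisor of $X$ is ample, so neither set contains a divisor. Therefore all the prunings are admissible, and by (2) they are all the SQMs of $X^\flat$.

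In particular $X\setminus U(i,i+1)$ has codimension at least two. The geometric quotients are therefore isomorphic in codimension one, and $\Pic(\GX(i,i+1))_\Q$ is the plane of linearized $\Q$-line bundles on $X$. Let $L_\tau$ be the class in this plane whose sections are those of slope $\tau$. On $\GX(i,i+1)$ it is ample for $\tau\in(a_i,a_{i+1})$. By \eqref{eq:chamber} it is semiample only for $\tau\in[a_i,a_{i+1}]$. So the nef cone of $\GX(i,i+1)$ is $\langle L_{a_i},L_{a_{i+1}}\rangle$.

For $0<i<r$, the class $L_{a_i}$ defines the contractions
$$\GX(i-1,i)\longrightarrow\GX(i,i)\longleftarrow\GX(i,i+1).$$
They are isomorphisms on the quotient of $U(i-1,i)\cap U(i,i+1)$, hence small, and the description of the nef cones shows that they form a flip. It also shows that the quotients are pairwise distinct, so the sink and the source of $X(i,j)$ determine $(i,j)$.
\end{proof}

\begin{remark}
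If $X$ is smooth, the charts of Lemma \ref{lem:prun} show that $X(i,j)$ and $\GX(i,i+1)$ have at worst cyclic quotient singularities, and that they are smooth when the action is equalized. So \cite[Theorem~1.1]{ORSW1} is a special case of the results of this section. Our indices follow Section~4 of that paper.
\end{remark}

\section{An obstruction to finite generation}\label{sec:obstruction}

\begin{notation}\label{not:nine}
Let $\Pi$ be a $3$-dimensional vector space and $C\subset\P(\Pi)$ a smooth cubic. Choose vectors $p_1,\dots,p_9\in\Pi$ representing distinct points of $C$, such that $\cO_C(3)(-\sum p_i)$ is not torsion. We set
$$\C^{12}:=\Pi\oplus\langle q_1,\dots,q_9\rangle,\qquad\ell_i:=\langle p_i,q_i\rangle.$$
The nine lines $\P(\ell_i)\subset\P^{11}$ are pairwise disjoint.
\end{notation}

\begin{proposition}\label{prop:nine}
Let $\pi:S\to U$ be a proper morphism of smooth varieties, with $U$ affine, and let $\ell:S\to\Gr(2,\C^{12})$ be a morphism. Assume that the fiber of $\pi$ over some $u\in U$ consists of nine reduced points $s_1,\dots,s_9$, and that $\ell(s_i)=\ell_i$. Set
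$$Z_S:=\bigcup_{s\in S}\{\pi(s)\}\times\ell(s)\subset U\times\C^{12}.$$
Then $\ord_{Z_S}$ is not finitely generated on $\cO(U\times\C^{12})$.
\end{proposition}

\begin{proof}
We may shrink $U$ around $u$, since this localizes the Rees algebra. Let $P\to S$ be the $\P^1$-bundle with fibers $\P(\ell(s))$. The map $P\to U\times\P^{11}$ of proper $U$-schemes is a closed embedding over $u$, so we may assume that it is a closed embedding. Let $Y$ be the blowup of $U\times\P^{11}$ along the smooth variety $P$, with exceptional divisor $E$, and let $H$ be the pullback of the hyperplane class. The Rees algebra in question is
$$\mathcal R=\bigoplus_{n\ge0,\ k\in\Z}\HH^0(Y,nH-kE).$$
The fiber $Y_u$ is the union of $E_u$ and of the blowup $\widetilde\P$ of $\P^{11}$ along the nine lines. The strict transform $\widetilde C\subset\widetilde\P$ of $C$ is isomorphic to $C$, and $E|_{\widetilde C}=\sum p_i$.

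We claim that $3H-E$ is nef on $Y_u$. On the line $\P(\ell_i)$, the normal bundle of $P$ is an extension of the trivial bundle with fiber $T_uU/T_{s_i}S$ by $\cO(1)^{\oplus10}$. Its dual twisted by $\cO(3)$ is ample, so $3H-E$ is ample on $E_u$.

To deal with $\widetilde\P$, write points of $\C^{12}$ as $x+\sum y_iq_i$ with $x\in\Pi$. Let $\mathfrak a$ be the ideal sheaf generated by the equation of $C$ in $\P(\Pi)$, the products $y_iy_j$ with $i\ne j$, and the products $y_il(x)$ with $l$ linear and $l(p_i)=0$. Then $\mathfrak a(3)$ is globally generated. Away from the points $p_i$, it is the ideal of the union of $C$ and the nine lines. Near $p_i$, take local coordinates $z_1,z_2$ on $\P(\Pi)$ with $C=\{z_1=0\}$. Then
$$\mathfrak a=(z_1,\ y_iz_2,\ y_j:j\ne i),\qquad I_{\P(\ell_i)}=(z_1,\ z_2,\ y_j:j\ne i).$$
It follows that the base locus of $|3H-E|$ on $\widetilde\P$ is contained in $\widetilde C$. Since $(3H-E)\cdot\widetilde C=0$, the claim follows.

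The divisor $NH-E$ is ample on $Y_u$ for $N\gg0$. By the claim, so is $(3+\eta)H-E$ for every small rational $\eta>0$. Ampleness is open in proper families, so this divisor is ample over an affine neighborhood of $u$. Clearing denominators from $\cO(U)$, we obtain elements of $\mathcal R$ of bidegree $(n,k)$ that do not vanish identically on $\widetilde C$, with $k/n$ arbitrarily close to $1/3$.

On the other hand, an element of bidegree $(n,k)$ that does not vanish identically on $\widetilde C$ gives a nonzero section of $\cO_C(n)(-k\sum p_i)$. By the choice of the $p_i$, either $k\le0$ or $n>3k$. Suppose that $\mathcal R$ has finitely many bihomogeneous generators. Then there is $\lambda\in[0,1/3)$ such that $k\le\lambda n$ for every generator not vanishing identically on $\widetilde C$. The same inequality then holds for all bihomogeneous elements with this property, which is a contradiction.
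\end{proof}

\section{Examples: non-equalized actions on Kronecker moduli spaces}\label{sec:examples}

\subsection{Kronecker moduli spaces and their sinks}\label{ssec:kron}

\begin{setup}\label{set:kron}
Let $A,B$ be vector spaces of coprime dimensions $d,e$, with $d<e<2d$, and let $m\ge5$. We set
$$W:=\Hom(A,B),\quad G:=(\GL(A)\times\GL(B))/\C^*,\quad\Gamma:=\SL(A)\times\SL(B).$$
A \emph{submodule} of $M=(M_1,\dots,M_m)\in W^m$ is a pair of subspaces $N=(A',B')$ with $M_\nu(A')\subset B'$ for all $\nu$. We call $M$ \emph{stable} if every submodule satisfies
$$\theta(N):=d\dim B'-e\dim A'\ge0.$$
By coprimality, equality can hold only for $N=0$ and $N=(A,B)$.
\end{setup}

By \cite{Ki}, the stable tuples are those at which some homogeneous $\Gamma$-invariant of positive degree does not vanish. They form a principal $G$-bundle over a smooth projective variety $X=\cN(m;d,e)$ of dimension $mde-d^2-e^2+1$. In particular they have closed $\Gamma$-orbits and trivial $\Gamma$-stabilizers.

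If $de'<ed'$, then $d'\ge1$, $e'<e$, $e'/d'<2$ and $(d-d')/(e-e')<1$. So the tuples having a submodule of dimensions $(d',e')$ form a set of codimension at least
$$md'(e-e')-d'(d-d')-e'(e-e')>(m-3)\,d'(e-e')\ge2.$$
Therefore $\Pic(X)$ is the character group $\Z$ of $G$, and $\Cox(X)=\cO(W^m)^\Gamma$. The variety $X$ is Fano (see \cite{FRS}).

Given integers $w_1,\dots,w_m$, we let $\C^*$ act on $X$ by
$$t\cdot[M]=[t^{-w_1}M_1,\dots,t^{-w_m}M_m].$$
Let $\widehat Y\subset W^m$ be the closure of the preimage of the sink. It is preserved by $G$ and by rescaling any of the $M_\nu$. In our examples $Y_0$ and $Y_r$ have codimension at least two. Then $\Rees(\cO(W^m)^\Gamma,\ord_{\widehat Y})$ is the Cox ring of the blowup along $Y_0$, and it is a ring of torus invariants in the Cox ring of the blowup along $Y_0\cup Y_r$. So in each example it suffices to refute the following statement:
\begin{equation}\tag{$\dagger$}\label{eq:fg}
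\ord_{\widehat Y}\text{ is finitely generated on }\cO(W^m)^\Gamma.
\end{equation}

To find the sinks we use Kronecker's theory of pencils, that is, of pairs $(M_1,M_2)$; see \cite[Section~VIII.7]{ARS}. Let $F_k$ be the space of forms of degree $k$ in $x,y$, with $F_k=0$ for $k<0$. For $k\ge0$, let $P_k$ be the pencil $F_{k-1}\to F_k$ given by multiplication by $x$ and by $y$. Then $\Hom(P_i,P_j)=F_{j-i}$, and every subpencil of a direct sum of $P_i$'s is again such a sum. Moreover, if
$$(d,e)=a\,(k,k+1)+b\,(k+1,k+2),\qquad a,b>0,$$
the pencil $(P_k\otimes\C^a)\oplus(P_{k+1}\otimes\C^b)$ has a dense $G$-orbit in $W^2$. We write $A=A_0\oplus A_1$ and $B=B_0\oplus B_1$ for the decompositions given by its two summands. Thus $A_1=F_k\otimes\C^b$ and $B_0=F_k\otimes\C^a$.

\begin{lemma}\label{lem:stable}
Let $(M_1,M_2)$ be this pencil, and let $M_3,\dots,M_m\in\Hom(A_1,B_0)\subset W$. Assume that $b\dim J'\ge a\dim J$ whenever $J\subset\C^b$ and $J'\subset\C^a$ are subspaces with $M_\nu(F_k\otimes J)\subset F_k\otimes J'$ for all $\nu\ge3$. Then $M$ is stable.
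\end{lemma}

\begin{proof}
A submodule $N$ is isomorphic, as a pencil, to $\bigoplus_{i\le k+1}P_i^{\oplus n_i}$. Its summand $P_{k+1}^{\oplus n_{k+1}}$ equals $P_{k+1}\otimes J$ for some $J\subset\C^b$ of dimension $n_{k+1}$. Let $J'\subset\C^a$ be the smallest subspace such that $P_k\otimes J'$ contains the projection of $N$ to $P_k\otimes\C^a$. Then
$$\dim J'\le\dim\Hom(N,P_k)=\sum_{i\le k}(k+1-i)\,n_i.$$
For $\nu\ge3$ we have $M_\nu(F_k\otimes J)\subset N\cap B_0\subset F_k\otimes J'$. Since $\theta(P_i)=b(k+1-i)+a(k-i)$, we conclude that $\theta(N)\ge b\dim J'-a\dim J\ge0$.
\end{proof}

Suppose that $A$ and $B$ are graded. Up to the action of the corresponding one-parameter subgroup of $G$, the element $t$ multiplies the block of $M_\nu$ going from degree $p$ to degree $q$ by $t^{-(w_\nu+p-q)}$. We call $w_\nu+p-q$ the \emph{level} of this block. If the blocks of $M$ of negative level vanish, and its part of level zero is stable, then that part represents $\lim_{t\to\infty}t\cdot[M]$.

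\subsection{An example with normal weights $1$ and $2$}\label{ssec:ex1}

In this section we prove Theorem \ref{thm:counter}\,(1). We take
$$X=\cN(78;7,11),\qquad w=(0,0,1,\dots,1).$$
Here $k=1$ and $(a,b)=(1,3)$, and $A_0,A_1,B_0,B_1$ have dimensions $1,6,2,9$.

\subsubsection*{The extremal components}
Put $A_0,B_0$ in degree $1$ and $A_1,B_1$ in degree $0$. A general point of $X$ has a representative with $(M_1,M_2)$ in the above normal form. Its part of level zero consists of this pencil and of general elements $M_3,\dots,M_{78}\in\Hom(A_1,B_0)$. These have no common kernel in $A_1$, so the tuple is stable by Lemma \ref{lem:stable}. It is therefore the general point of $Y_0$.

The tangent space of $X$ at this point is $W^{78}/\mathfrak g$, where $\mathfrak g$ is the Lie algebra of $G$. The graded pieces have the following dimensions:
$$\begin{array}{c|cccc}
\text{level}&-1&0&1&2\\\hline
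W^{78}&24&1024&4274&684\\
\mathfrak g&24&121&24&0\\
T_X&0&903&4250&684
\end{array}$$
So $\dim Y_0=903$, and the normal weights are, up to sign, $1$ and $2$. The source is $\{M_1=M_2=0\}\simeq\cN(76;7,11)$, and the action is equalized there.

From now on we assume \eqref{eq:fg} and look for a contradiction.

\subsubsection*{Reduction to a degeneracy locus}
By Lemma \ref{lem:rees}\,(i) we may forget $M_1,M_2$. Thus the order along the linear space $\Hom(A_1,B_0)^{76}$ is finitely generated on $\cO(W^{76})^\Gamma$.

Let $f$ be a homogeneous invariant of degree $n$. Each of its monomials has degree $2n/11$ in the entries of the blocks $A\to B_0$. If such a monomial has degree $n'$ in the blocks $A_0\to B_0$, then its degree in the entries outside the blocks $A_1\to B_0$ is $9n/11+n'$. So the order of $f$ along $\Hom(A_1,B_0)^{76}$ is $9n/11$ plus its order along the linear space on which all the blocks $A_0\to B_0$ vanish.

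The $G$-translates of the latter space sweep out the variety $Z\subset W^{76}$ of tuples annihilated by a plane of the form
$$\alpha\otimes\Lambda\subset A\otimes B^*=W^*,\qquad[\alpha]\in\P(A),\quad\Lambda\in\Gr(2,B^*).$$
By Lemma \ref{lem:rees}\,(ii), $\ord_Z$ is finitely generated on $\cO(W^{76})^\Gamma$.

\subsubsection*{A point with nine branches}
Embed $\Pi$ in $A$, choose a basis $\varphi_0,\dots,\varphi_{10}$ of $B^*$, and set
$$\Sigma:=(\Pi\otimes\varphi_0)\oplus\langle p_1\otimes\varphi_1,\dots,p_9\otimes\varphi_9\rangle\subset W^*.$$
We identify $\Sigma$ with the space $\C^{12}$ of Notation \ref{not:nine}, by setting $q_i=p_i\otimes\varphi_i$. For $0\ne\alpha\in A$ we have
\begin{equation}\label{eq:ann}
\{\varphi\mid\alpha\otimes\varphi\in\Sigma\}=
\begin{cases}
\langle\varphi_0,\varphi_i\rangle&\text{if }[\alpha]=[p_i],\\
\langle\varphi_0\rangle&\text{for all other }\alpha\in\Pi,\\
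0&\text{if }\alpha\notin\Pi.
\end{cases}
\end{equation}
Let $u\in W^{65}$ be a basis of $\Sigma^\perp$. By \eqref{eq:ann}, a submodule $(A',B')$ of $u$ with $A'\ne0$ and $B'\ne B$ has $\dim A'\le3$ and $\dim B'\ge9$. Hence $u$ is stable.

Choose a complement $Q\subset W$ of $\Sigma^\perp$, so that $Q^*\simeq\Sigma=\C^{12}$. Let $U\subset W^{65}$ be an affine neighborhood of $u$ consisting of stable tuples $M$ whose span $\langle M\rangle$ is a complement of $Q$. For $M\in U$, restriction to $Q$ identifies $\langle M\rangle^\perp$ with $Q^*$. We define
$$S:=\{(M,[\alpha],\Lambda)\in U\times\P(A)\times\Gr(2,B^*)\mid\alpha\otimes\Lambda\subset\langle M\rangle^\perp\},$$
and $\ell(M,[\alpha],\Lambda):=\alpha\otimes\Lambda\subset Q^*$. The variety $S$ is proper over $U$. It is smooth and irreducible, being open in a vector bundle over $\P(A)\times\Gr(2,B^*)$.

By \eqref{eq:ann}, the fiber over $u$ consists of the nine points $([p_i],\Lambda_i)$, where $\Lambda_i=\langle\varphi_0,\varphi_i\rangle$, and $\ell$ maps them to the planes $\ell_i$. A tangent vector to the fiber at the $i$-th point is given by $\alpha'\in A$, taken modulo $p_i$, and a linear map $\eta:\Lambda_i\to\langle\varphi_j:j\ne0,i\rangle$, such that
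$$\alpha'\otimes\varphi+p_i\otimes\eta(\varphi)\in\Sigma\qquad\text{for all }\varphi\in\Lambda_i.$$
The components along the $\varphi_j$ with $j\ne0,i$ give $\eta=0$. The component along $\varphi_i$ gives $\alpha'\in\langle p_i\rangle$. So the fiber is reduced, and $S$ satisfies the hypotheses of Proposition \ref{prop:nine}.

\subsubsection*{Conclusion}
The set $U\times W^{11}\subset W^{76}$ consists of stable tuples. By Lemma \ref{lem:rees}\,(iv), $\ord_Z$ is finitely generated on its coordinate ring. Write each of the last eleven matrices as an element of $Q$ plus a linear combination of the first $65$. This identifies $U\times W^{11}$ with $U\times Q^{11}\times\C^{715}$, and $Z\cap(U\times W^{11})$ with $Z'\times\C^{715}$, where
$$Z':=\bigcup_{s\in S}\{\pi(s)\}\times(\ell(s)^\perp)^{11}\subset U\times Q^{11}.$$
By Lemma \ref{lem:rees}\,(i) we may forget the factor $\C^{715}$ and take $\SL_{11}$-invariants. The quotient map by $\SL_{11}$ is
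$$\omega:U\times Q^{11}\to U\times Q^*,\qquad(M,z_1,\dots,z_{11})\mapsto(M,z_1\wedge\dots\wedge z_{11}).$$
So the valuation $f\mapsto\ord_{Z'}(f\circ\omega)$ is finitely generated on $\cO(U\times Q^*)$. We claim that, for $f$ homogeneous of degree $n$ on $Q^*$,
\begin{equation}\label{eq:wedge}
\ord_{Z'}(f\circ\omega)=n+\ord_{Z_S}f.
\end{equation}

Let $\cK$ be the total space of the tautological bundle over $U\times\Gr(2,Q^*)$, and let $\overline S$ be the image of $S$ in its zero section. Consider the open set where $z_1,\dots,z_{10}$ are independent, which meets $Z'$. On it $\omega$ factors through the smooth map to $\cK$ given by
$$(M,z)\mapsto\big(M,\ \langle z_1,\dots,z_{10}\rangle^\perp,\ z_1\wedge\dots\wedge z_{11}\big),$$
and $Z'$ is the preimage of $\overline S$. On $\cK$, the function $f$ is homogeneous of degree $n$ along the fibers. Its order along $\overline S$ is therefore $n$ plus its order along $\cK|_{\overline S}$. The latter equals $\ord_{Z_S}f$, because $\cK\to U\times Q^*$ is smooth off the zero section and maps $\cK|_{\overline S}$ onto $Z_S$. This proves \eqref{eq:wedge}.

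By Lemma \ref{lem:rees}\,(ii), $\ord_{Z_S}$ is finitely generated on $\cO(U\times\C^{12})$. This contradicts Proposition \ref{prop:nine} and proves Theorem \ref{thm:counter}\,(1).\qed

\subsection{An example with isolated sink and source}\label{ssec:ex2}

To prove Theorem \ref{thm:counter}\,(2) we take
$$X=\cN(10;30,41),\qquad w=(0,1,4,4,4,5,5,5,8,9).$$
Here $k=2$ and $(a,b)=(3,8)$.

\subsubsection*{The extremal components}
Give the monomial $x^jy^i$ degree $i+2$ in $A_0,B_0$, and degree $i$ in $A_1,B_1$. The pencil in normal form then has level zero. All the blocks of $M_3,\dots,M_{10}$ have positive level, except the blocks $x^2\otimes\C^8\to y^2\otimes\C^3$ of $M_3,M_4,M_5$, which have level zero.

For general $M$, these three blocks embed $\C^8$ in $\C^3\otimes\C^3$ as the kernel of a nondegenerate bilinear form. For $J,J'$ as in Lemma \ref{lem:stable} with $J\neq0$, this gives $\dim J\le3\dim J'-1\le\frac83\dim J'$. So the part of level zero is stable. All such embeddings are equivalent under $\GL_8\times\GL_3$, hence $Y_0$ is a point. The substitution $w_\nu\mapsto9-w_\nu$ permutes the $w_\nu$ and inverts the action, so $Y_r$ is a point as well.

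We assume \eqref{eq:fg} again.

\subsubsection*{Reduction to a degeneracy locus}
We have $\widehat Y=O\times\{0\}\subset W^5\times W^5$, where $O$ is the closure of a $G$-orbit. On bihomogeneous functions, the orders along $O\times\{0\}$ and $O\times W^5$ differ by the degree in the second factor. Since $W^5$ contains stable tuples, parts (ii) and (iii) of Lemma \ref{lem:rees} show that $\ord_O$ is finitely generated on the whole polynomial ring $\cO(W^5)$.

By Lemma \ref{lem:rees}\,(i) we may forget $M_1,M_2$, and then project $B$ onto a $13$-dimensional summand. Denote the dual of this summand by $T$, and put $H:=\C^3$. We view the resulting triples of matrices as elements of $V:=\Hom(T\otimes H,A^*)$. The closure of the image of $O$ is
$$Z_1:=\{M\in V\mid\operatorname{rk}M\le8,\ M(T'\otimes H)=0\text{ for some }T'\in\Gr(10,T)\},$$
and $\ord_{Z_1}$ is finitely generated on $\cO(V)$. By Lemma \ref{lem:rees}\,(iii), $\ord_{Z_1\times T^2}$ is finitely generated on $R:=\cO(V\times T^2)^{\SL(T)}$.

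Let $Z_2\subset V\times T^2$ be the variety of triples $(M,\varphi,\psi)$ for which there is $\Lambda\in\Gr(3,T)$ such that $\varphi,\psi\in\Lambda$ and $M$ is not injective on $\Lambda\otimes H$. To compare the two orders, fix a splitting $T=\Lambda\oplus T'$. Let $M_\Lambda$ and $M'$ be the restrictions of $M$ to $\Lambda\otimes H$ and $T'\otimes H$, and let $\varphi',\psi'$ be the components of $\varphi,\psi$ in $T'$. Set $\Delta:=\{M_\Lambda\mid\operatorname{rk}M_\Lambda\le8\}$.

Let $f\in R$ have degree $n$ in $M$ and degree $n'$ in $(\varphi,\psi)$. Write $f=\sum_\sigma f_\sigma(M_\Lambda)\,\sigma$, where $\sigma$ runs over the monomials in the remaining variables. By invariance,
\begin{align*}
\ord_{Z_1\times T^2}f&=\min_\sigma\,(\ord_\Delta f_\sigma+\deg_{M'}\sigma),\\
\ord_{Z_2}f&=\min_\sigma\,(\ord_\Delta f_\sigma+\deg_{\varphi',\psi'}\sigma).
\end{align*}
The subgroup of $\SL(T)$ acting by $t^{-10}$ on $\Lambda$ and by $t^3$ on $T'$ fixes $f$. Hence $\deg_{M'}\sigma-\deg_{\varphi',\psi'}\sigma=10(n-n')/13$ whenever $f_\sigma\ne0$. By Lemma \ref{lem:rees}\,(ii), $\ord_{Z_2}$ is finitely generated on $R$.

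\subsubsection*{A point with nine branches}
Write $T=\langle\varphi_0\rangle\oplus\C^{12}$, with $\C^{12}$ as in Notation \ref{not:nine}. Choose $27$ vectors $h_i,h_i',h_i''\in H$, $i=1,\dots,9$, any three of which are independent. Set
$$\kappa_i:=\varphi_0\otimes h_i+p_i\otimes h_i'+q_i\otimes h_i'',\qquad K:=\langle\kappa_1,\dots,\kappa_9\rangle\subset T\otimes H.$$
We regard elements of $T\otimes H$ as maps $H^*\to T$. The map $\kappa_i$ has rank three and image $\Lambda_i:=\langle\varphi_0,p_i,q_i\rangle$.

If at least two coefficients of $\kappa=\sum c_i\kappa_i$ are nonzero, then $\kappa$ has rank three even modulo $\varphi_0$. For exactly two nonzero coefficients $c_i,c_j$, this holds because $p_i,p_j,q_i,q_j$ are independent. For three or more, it follows from the components along the $q_i$. In particular, all nonzero elements of $K$ have rank three.

Since $\dim(T\otimes H)/K=30=\dim A$, there is $M_0\in V$ with kernel $K$. The associated map $T\to H^*\otimes A^*$ is injective, as $K$ has no elements of rank one. Let $U\subset V\times T$ be an affine neighborhood of $u:=(M_0,\varphi_0)$ consisting of pairs $(M,\varphi)$ for which this map is injective and $\varphi\notin\C^{12}$. We define
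$$S:=\left\{(M,\varphi,\Lambda,[\kappa])\ \middle|\ \begin{array}{l}(M,\varphi)\in U,\ \ \varphi\in\Lambda\in\Gr(3,T),\\ {[\kappa]}\in\P(\Lambda\otimes H),\ \ M(\kappa)=0\end{array}\right\},$$
and $\ell(M,\varphi,\Lambda,[\kappa]):=\Lambda\cap\C^{12}$. The variety $S$ is proper over $U$. It is open in a vector bundle over the smooth projective variety of pairs $(\Lambda,[\kappa])$, so it is smooth and irreducible.

At a point of $S$ over $u$, the map $\kappa$ has rank at most two modulo $\varphi_0$. So the fiber consists of the nine points $(\Lambda_i,[\kappa_i])$, and $\ell$ maps them to the planes $\ell_i$. A tangent vector to the fiber at the $i$-th point is given, over $\C[\varepsilon]/(\varepsilon^2)$, by an element $\kappa_i+\varepsilon\sum_{j\ne i}c_j\kappa_j$ whose image contains $\varphi_0$. Evaluating it at the form $\lambda\in H^*$ with $\lambda(h_i)=1$ and $\lambda(h_i')=\lambda(h_i'')=0$, we obtain
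$$\sum_{j\ne i}c_j\kappa_j(\lambda)\in\Lambda_i.$$
The coefficient of $q_j$ in this sum is $c_j\lambda(h_j'')$, and $\lambda(h_j'')\ne0$. So all the $c_j$ vanish, and the fiber is reduced.

\subsubsection*{Conclusion}
The points of $U\times T$ have closed $\SL(T)$-orbits and trivial stabilizers, because the map $T\to H^*\otimes A^*$ is injective. By Lemma \ref{lem:rees}\,(iv), $\ord_{Z_2}$ is finitely generated on $\cO(U\times T)$. Decompose $\psi$ according to $T=\C^{12}\oplus\langle\varphi\rangle$. This identifies $U\times T$ with $U\times\C^{12}\times\C$, and $Z_2\cap(U\times T)$ with $Z_S\times\C$. By Lemma \ref{lem:rees}\,(i), $\ord_{Z_S}$ is finitely generated on $\cO(U\times\C^{12})$. This contradicts Proposition \ref{prop:nine} and completes the proof of Theorem \ref{thm:counter}.\qed

\end{document}
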